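\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[A short proof of the semi-classical limit]{A short proof of the semi-classical limit of the Levy-Lieb functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin has shown that the mixed-state Levy-Lieb functional converges to multi-marginal optimal transport with Coulomb cost, with an error of order $\hbar$. We give a shorter, self-contained proof. All the particles are translated by a single random vector, which costs no Coulomb energy, and the mean value property replaces the many-body Taylor expansion. The separation of the particles in an optimal plan, previously quoted from transport theory, is obtained from one averaged exchange. The proof covers every $N$ and every density with $\sqrt\rho\in H^1(\R^3)$, with or without spin, and it gives explicit constants.
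\end{abstract}

\maketitle

\section{Simplifying the Bindini-De Pascale-Lewin construction}

Fix $N\geq2$ and a function $\rho\geq0$ with $\int_{\R^3}\rho=N$ and $\sqrt\rho\in H^1(\R^3)$. Then $\nabla\rho=2\sqrt\rho\,\nabla\sqrt\rho$ is integrable, and we set
$$M=\int_{\R^3}|\nabla\rho|\in(0,\infty),\qquad \Phi(x_1,\dots,x_N)=\sum_{1\leq j<k\leq N}\frac1{|x_j-x_k|}.$$
Let $Y=(Y_1,\dots,Y_N)$ be a random configuration whose law $\bP$ is symmetric and has density $\rho$, meaning that each $Y_j$ has the law $\rho/N$. We look for a fermionic state, that is, an operator $\Gamma\geq0$ of trace one on $\bigwedge^NL^2(\R^3)$, which has the same density, nearly the same Coulomb energy, and a kinetic energy that is not too large. Here the density of $\Gamma$ is that of the probability given by its diagonal, and energies are understood as quadratic forms.

Regularizations of $\bP$ which preserve the density were found by Cotar, Friesecke and Kl\"uppelberg~\cite{CFK13} and by Bindini and De Pascale~\cite{BDP}. Lewin~\cite{Lewin} turned the second one into a mixture of Slater determinants. He displaces the $N$ points independently, and he controls the resulting energy by a Taylor expansion in all the variables, with a separate analysis of the linear term. We keep his orbitals, but we use two properties of $\Phi$ which make this expansion unnecessary: it is translation invariant, and it is harmonic in each variable away from collisions.

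Let $\chi$ be a real radial Lipschitz function vanishing outside the unit ball, with $\int\chi^2=1$, and let $\chi_\eps=\eps^{-3/2}\chi(\cdot/\eps)$. The orbitals of~\cite{Lewin} are
$$\phi_z(x)=\frac{\sqrt{\rho(x)}\,\chi_\eps(x-z)}{\sqrt{m(z)}},\qquad\text{where}\quad m=\rho*\chi_\eps^2 .$$
If $m(z)>0$, then $\phi_z\in H^1(\R^3)$ is normalized in $L^2$ and supported in the closed ball $B(z,\eps)$. If $m(z)=0$, the numerator vanishes almost everywhere and we put $\phi_z=0$.

Now draw \emph{one} vector $U\in\R^3$ with law $\chi_\eps^2$, independent of $Y$, and let
$$Z=(Y_1+U,\dots,Y_N+U).$$
Averaging over rigid translations is familiar from the floating crystal of the electron gas, see for instance~\cite{LLS}. It does not change the distances between the points, so that
\begin{equation}
\Phi(Z)=\Phi(Y),\qquad\text{and each $Z_j$ has the law $m/N$.}
\label{eq:Z}
\end{equation}
In particular $m(Z_j)>0$ almost surely. Our trial state is
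\begin{equation}
\Gamma_\eps=\bE\,|\Psi_Z\rangle\langle\Psi_Z|,\qquad \Psi_Z(x_1,\dots,x_N)=\frac{1}{\sqrt{N!}}\det\big(\phi_{Z_j}(x_k)\big).
\label{eq:Gamma}
\end{equation}

\begin{theorem}[Energy of $\Gamma_\eps$]\label{thm:state}
Assume that, for some $\alpha>0$, we have almost surely
\begin{equation}
\sum_{k\neq j}\frac1{|Y_j-Y_k|}\leq\frac1\alpha,\qquad j=1,\dots,N.
\label{eq:separation}
\end{equation}
Then, for $0<\eps\leq\alpha/4$, the operator $\Gamma_\eps$ is a fermionic state with density $\rho$, and
\begin{gather}
\tr(-\Delta)\Gamma_\eps=\int_{\R^3}|\nabla\sqrt\rho|^2+\frac{N}{\eps^2}\int_{\R^3}|\nabla\chi|^2,
\label{eq:kinetic}\\
\big|\tr(\Phi\Gamma_\eps)-\bE\,\Phi(Y)\big|\leq\frac{4M\eps^2}{\alpha^2}.
\label{eq:Coulomb}
\end{gather}
\end{theorem}

\begin{proof}
Since $|Z_j-Z_k|\geq\alpha\geq4\eps$ for $j\neq k$, the $N!$ terms of the determinant have disjoint supports. Hence $\Psi_Z$ has norm one, density $\sum_j\phi_{Z_j}^2$, and the same kinetic and Coulomb energies as the product $\phi_{Z_1}\otimes\cdots\otimes\phi_{Z_N}$. By~\eqref{eq:Z}, the state $\Gamma_\eps$ has the density
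$$\int m(z)\,\phi_z(x)^2\,dz=\rho(x)\int\chi_\eps(x-z)^2\,dz=\rho(x)$$
and the kinetic energy
$$\int m(z)\,\|\nabla\phi_z\|_{L^2}^2\,dz=\iint\Big|\chi_\eps(x-z)\nabla\sqrt\rho(x)+\sqrt{\rho(x)}\,\nabla\chi_\eps(x-z)\Big|^2dz\,dx.$$
The cross term vanishes because $\int\chi_\eps\nabla\chi_\eps=0$, and~\eqref{eq:kinetic} follows.

For the Coulomb energy, let $m(z)>0$ and let $f$ be harmonic near $B(z,\eps)$. As $\chi$ is radial, the mean value property gives $\int\big(f(z+u)-f(z)\big)\chi_\eps(u)^2\,du=0$. Therefore
$$\int f\phi_z^2-f(z)=\frac1{m(z)}\int\big(f(z+u)-f(z)\big)\big(\rho(z+u)-\rho(z)\big)\chi_\eps(u)^2\,du.$$
This product of two increments is the source of the factor $\eps^2$. Indeed,
\begin{equation}
\Big|\int f\phi_z^2-f(z)\Big|\leq\delta(z)\sup_{B(z,\eps)}|\nabla f|
\label{eq:mean}
\end{equation}
with $\delta(z)=m(z)^{-1}\int|u|\,|\rho(z+u)-\rho(z)|\,\chi_\eps(u)^2\,du$. From~\eqref{eq:Z} and the inequality $\|\rho(\cdot+u)-\rho\|_{L^1}\leq M|u|$ we get
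\begin{equation}
N\,\bE\,\delta(Z_j)\leq M\int|u|^2\chi_\eps(u)^2\,du\leq M\eps^2 .
\label{eq:delta}
\end{equation}
On $B(Z_j,\eps)\times B(Z_k,\eps)$ we have $|x-y|\geq|Z_j-Z_k|/2$. There the kernel $|x-y|^{-1}$ is harmonic in each variable, with a gradient of length at most $4|Z_j-Z_k|^{-2}$. Applying~\eqref{eq:mean} first in $x$ and then in $y$, we obtain
$$\bigg|\iint\frac{\phi_{Z_j}(x)^2\phi_{Z_k}(y)^2}{|x-y|}\,dx\,dy-\frac1{|Z_j-Z_k|}\bigg|\leq4\,\frac{\delta(Z_j)+\delta(Z_k)}{|Z_j-Z_k|^2}.$$
By~\eqref{eq:separation} we have $\sum_{k\neq j}|Z_j-Z_k|^{-2}\leq\alpha^{-2}$, so summing over the pairs gives
$$\big|\langle\Psi_Z,\Phi\Psi_Z\rangle-\Phi(Z)\big|\leq\frac4{\alpha^2}\sum_{j=1}^N\delta(Z_j).$$
Taking the expectation and using~\eqref{eq:Z} and~\eqref{eq:delta} proves~\eqref{eq:Coulomb}.
\end{proof}

The computation leading to~\eqref{eq:kinetic} is a continuous form of the IMS localization formula and is already in~\cite{Lewin}. So is the subtraction of $\rho(z)$, which is used there for linear $f$. Applying it to the Coulomb kernel itself, which leaves no remainder, is in the spirit of Onsager's smearing of point charges~\cite{Onsager}.

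\begin{remark}[Other observables and dimensions]
Although we do not need it below, the general estimate of~\cite[Theorem~1]{Lewin} can also be recovered. Work in $\R^d$, with $\chi_\eps=\eps^{-d/2}\chi(\cdot/\eps)$, and assume only $|Y_j-Y_k|\geq\alpha>4\eps$ for $j\neq k$. Let $Z_j=Y_j+U_j$, where $(U_1,\dots,U_N)$ is independent of $Y$ and each $U_j$ has the law $\chi_\eps^2$. Equal $U_j$'s give our state and independent ones give Lewin's. In both cases the proofs of the density identity and of~\eqref{eq:kinetic}, \eqref{eq:mean} and~\eqref{eq:delta} are unchanged.

Let $F$ be symmetric, $\bP$-integrable and $C^2$ on the set where all the distances are at least $\alpha-4\eps$. Then $\tr(F\Gamma_\eps)=\bE F(X)$ where, given $(Y,Z)$, the $X_j$ are independent with laws $\phi_{Z_j}^2$. As in~\cite{Lewin}, expand $F(X)$ at $Y$, using $|X_j-Y_j|\leq2\eps$. In the linear term $U_j$ averages to zero, and~\eqref{eq:mean} for linear $f$ bounds the conditional mean of $X_j-Z_j$ by $\delta(Z_j)$. Hence, with supremum norms over the above set,
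$$\big|\tr(F\Gamma_\eps)-\bE F(Y)\big|\leq\eps^2\bigg(\frac MN\int|u|^2\chi^2\,du\sum_j\|\nabla_jF\|_\infty+2\sum_{j,k}\|\nabla_j\nabla_kF\|_\infty\bigg).$$
\end{remark}

\section{Convergence of the Levy-Lieb functional}

The Levy-Lieb functional~\cite{Levy,Lieb} for mixed states and its classical counterpart~\cite{BDG,CFK13} are
$$\cE(\rho)=\min_\Gamma\,\tr(-\Delta+\Phi)\Gamma,\qquad \cE_{\rm OT}(\rho)=\min_\bP\int\Phi\,d\bP,$$
where $\Gamma$ runs over the fermionic states and $\bP$ over the symmetric probabilities with density $\rho$. The second minimum is attained because its constraint set is narrowly compact and $\Phi\geq0$ is lower semi-continuous. For $\rho_\eta=\eta^3\rho(\eta\,\cdot)$, a dilation of the states gives
\begin{equation}
\frac{\cE(\rho_\eta)}\eta=\min_\Gamma\,\tr(-\eta\Delta+\Phi)\Gamma,
\label{eq:scaling}
\end{equation}
still over the states with density $\rho$. Thus $\eta$ plays the role of $\hbar^2$.

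\begin{theorem}[Semi-classical limit with explicit constants]\label{thm:limit}
For every $N\geq2$, every $\rho\geq0$ with $\int_{\R^3}\rho=N$ and $\sqrt\rho\in H^1(\R^3)$, and every $\eta>0$, we have
\begin{equation}
0\leq\frac{\cE(\rho_\eta)}\eta-\cE_{\rm OT}(\rho)\leq4\pi\sqrt{NM^3}\,\sqrt\eta+\bigg(\int_{\R^3}|\nabla\sqrt\rho|^2+16\pi^2NM^2\bigg)\eta,
\label{eq:main}
\end{equation}
where $M=\int_{\R^3}|\nabla\rho|$. Consequently $\cE(\rho_\eta)/\eta\to\cE_{\rm OT}(\rho)$ as $\eta\to0$.
\end{theorem}

This is~\cite[Theorem~2]{Lewin}, where the right side is $C(\sqrt\eta+\eta)$ with a constant depending on $N$ and $\rho$. For pure states, which we do not consider, the convergence was proved in~\cite{CFK13,BDP} for $N=2,3$ and in~\cite{CFK18} for all $N$, without a rate. The coefficient of $\sqrt\eta$ is studied in~\cite{CDS21}.

The proof in~\cite{Lewin} relies on the theorem of Buttazzo, Champion and De Pascale~\cite{BCD} that optimal plans stay away from collisions; see also~\cite{DePascale,CDS19}. Those works exchange one particle between two configurations, the second of which is selected using the concentration function of $\rho$. We borrow the exchange, but we \emph{average} over the second configuration. No selection is then needed, and we obtain~\eqref{eq:separation} directly, with $\alpha=1/M$.

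\begin{proof}
The lower bound follows from~\eqref{eq:scaling}, since $-\Delta\geq0$ and the diagonal of an admissible $\Gamma$ is admissible for $\cE_{\rm OT}(\rho)$.

For the upper bound we recall the Coulomb uncertainty principle, in the form
\begin{equation}
\int_{\R^3}\frac{\rho(x)}{|x-a|}\,dx\leq\frac M2\qquad\text{for all }a\in\R^3.
\label{eq:Hartree}
\end{equation}
Indeed, the field $v=(x-a)(|x-a|^2+s)^{-1/2}$ satisfies $|v|\leq1$ and $\operatorname{div}v\geq2(|x-a|^2+s)^{-1/2}$. It suffices to write $\int\rho\operatorname{div}v=-\int v\cdot\nabla\rho\leq M$ and let $s\downarrow0$. In particular $(\rho/N)^{\otimes N}$ has finite energy, so $\cE_{\rm OT}(\rho)<\infty$.

Let $Y$ and $Y'$ be independent configurations whose common law is a minimizer for $\cE_{\rm OT}(\rho)$, and let $W=\sum_{k\geq2}|Y_1-Y_k|^{-1}$. Exchange $Y_1$ and $Y_1'$ on the event $A=\{W>M\}$, do nothing otherwise, and call the new configurations $\widetilde Y$ and $\widetilde Y'$. The $2N$ points have only been relabeled. Hence the average of the laws of $\widetilde Y$ and $\widetilde Y'$, once symmetrized, has density $\rho$. Symmetrizing does not change the energy, so minimality gives
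\begin{align*}
0&\leq\bE\big[\Phi(\widetilde Y)+\Phi(\widetilde Y')-\Phi(Y)-\Phi(Y')\big]\\
&\leq\bE\bigg[\mathbf 1_A\bigg(\sum_{k\geq2}\Big(\frac1{|Y_1'-Y_k|}+\frac1{|Y_1-Y_k'|}\Big)-W\bigg)\bigg]
\leq\bE\big[\mathbf 1_A\,(M-W)\big].
\end{align*}
In the second inequality we dropped the terms $-|Y_1'-Y_k'|^{-1}$. In the third we integrated over $Y'$ at fixed $Y$: by~\eqref{eq:Hartree}, each of the $2(N-1)$ fractions contributes at most $M/(2N)$. Since $M-W<0$ on $A$, this event has probability zero. By symmetry, \eqref{eq:separation} holds with $\alpha=1/M$.

We apply Theorem~\ref{thm:state} with $\chi(u)=\sin(\pi|u|)/(\sqrt{2\pi}\,|u|)$ on the unit ball, the Dirichlet ground state, for which $\int|\nabla\chi|^2=\pi^2$. Inserting $\Gamma_\eps$ in~\eqref{eq:scaling} gives, for $0<\eps\leq1/(4M)$,
$$\frac{\cE(\rho_\eta)}\eta\leq\cE_{\rm OT}(\rho)+\eta\int_{\R^3}|\nabla\sqrt\rho|^2+\frac{\pi^2N\eta}{\eps^2}+4M^3\eps^2 .$$
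The choice $\eps^{-2}=16M^2+(2/\pi)\sqrt{M^3/(N\eta)}$ is allowed for every $\eta>0$ and yields~\eqref{eq:main}.
\end{proof}

\begin{remark}[Spin]
The same bounds hold for particles with spin. For the upper bound, multiply every orbital by one fixed unit spinor. For the lower bound, sum the diagonal of $\Gamma$ over the spin variables.
\end{remark}

\end{document}
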